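\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand\cL{{\mathcal L}}
\newcommand\cS{{\mathcal S}}
\newcommand\cW{{\mathcal W}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\Id{{\mathbf 1}}
\newcommand\BV{{\rm BV}}
\newcommand\bomega{{\bar\omega}}

\begin{document}

\title[Loss of memory for deterministic walks]{A short proof of loss of memory for deterministic walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aimino and Liverani proved that, under three conditions, a deterministic walk in random environment driven by piecewise expanding interval maps has jump probabilities that depend exponentially weakly on the past. We give a short and elementary proof, based on the compactness of the symbol space and on a coupling. Only the first two conditions are used, so the third can be removed from their theorem.
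\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In a deterministic walk in random environment, a particle carries an internal coordinate which determines its next jump, and each lattice site carries a map which updates this coordinate. The random Lorentz gas is the motivating example \cite{Le06}. Models with simpler local dynamics, linear or Markov, were studied in \cite{SS09,Li13}.

Without a Markov structure the law of a jump depends on all the previous ones. The main result of Aimino and Liverani \cite[Theorem 6.1]{AL} says that, for finitely many piecewise expanding maps of the interval, this dependence decays exponentially.\footnote{We follow the numbering of the arXiv version of \cite{AL}.} Conditioning on a path amounts to opening a large hole in the interval at each step. The difficulty is therefore to control arbitrary compositions of open systems, and the results for nearby maps \cite{MO14,GO18} do not apply.

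The proof in \cite{AL} follows Liverani and Maume-Deschamps \cite{LM03}, who in turn build on \cite{LSV98}. It starts from a nonlinear functional $\Lambda_\sigma$, defined by a limit in the infinite future, and from cones of functions whose variation is controlled by $\Lambda_\sigma$. A long series of lemmas then shows that the cones contract in the Hilbert metric, that there are equivariant densities, and that $\Lambda_\sigma$ is linear. The same scheme underlies the later theory of random interval maps with holes \cite{AFGV21,Na26}, which is applied for instance in \cite{LNN26}.

The closest simplification known to us is due to Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGV23}, who control the variation of a function by its infimum. They need a full branch and a ``strongly contracting'' potential, and this does not follow from the hypotheses of \cite{AL}.\footnote{Take one map with four full linear branches, of slopes $\frac52,10,\frac52,10$, and the two halves of $[0,1]$ as gates. The conditions of Section \ref{sec:cond} hold, with $K=0$, $\xi=1$ and $\theta=\frac25<\frac12=\rho$. The $n$-step coefficient that \cite{AFGV23} requires to be contracting is at least $4^n/2^n$.}

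Here we prove the theorem of \cite{AL} in full, by controlling the variation of a function with the infimum of its image \emph{a fixed number of steps later}. This quantity grows at the right rate for a trivial reason, and it gives at once the two-sided bound needed for a coupling. The Hilbert metric, the equivariant densities and the linearity of $\Lambda_\sigma$ are not needed. The number of steps comes from a compactness argument, which also makes the third hypothesis of \cite{AL} superfluous.

These two points are our contribution, and the other ingredients are known. The variation estimate, including the comparison of a bad interval with a nearby good one, comes from \cite{LM03,AL}. For full branches and without delay, its form with an infimum is in \cite[Section 3]{AFGV23}. The repeated subtraction of a fixed fraction of a density is the classical coupling method, see \cite{Zw04,OSY09,KKM}.

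\subsection{Results and plan of the paper}
Section \ref{sec:model} contains the model, the conditions and the main result, Theorem \ref{thm:main}. Section \ref{sec:beta}, which is not needed for the proof, shows what the removal of the third condition gives for $\beta$-maps. In Section \ref{sec:walk} we deduce the theorem from a statement on transfer operators, and in Section \ref{sec:memory} we prove that statement. No result from the papers above is used in the proofs.

\begin{notation}
Functions on $[0,1]$ are taken modulo Lebesgue null sets. Thus $\inf$ and $\sup$ are essential, $\bigvee_J f$ is the least variation on $J$ of a representative of $f$, and intervals of zero length are discarded. We write $\bigvee f=\bigvee_{[0,1]}f$ and $\BV_+=\{f\in\BV\;:\;\inf f>0\}$.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Walks driven by expanding maps}\label{sec:model}

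Let $A$ and $\cW\subset\bZ^d$ be finite sets. For each $\alpha\in A$ we are given a map $T_\alpha:[0,1]\to[0,1]$ and a partition $\{G_{\alpha,w}\}_{w\in\cW}$ of $[0,1]$ into intervals, the \emph{gates}. Each map has finitely many intervals of smoothness, its \emph{branches}, and extends to a $C^2$ function on the closure of each of them. We assume $\Theta^{-1}:=\min_\alpha\inf|T_\alpha'|>1$.

An environment is an element $\bomega\in A^{\bZ^d}$, and its translates are $(\tau_z\bomega)_y=\bomega_{y+z}$. Starting from $z_0=0$ and $x_0\in[0,1]$, the jumps $w_n\in\cW$ and the states $(x_n,z_n)$ are determined by
\[
x_n\in G_{\bomega_{z_n},w_n},\qquad z_{n+1}=z_n+w_n,\qquad x_{n+1}=T_{\bomega_{z_{n+1}}}(x_n).
\]
We denote by $\bP^h_\bomega$ the law of the walk when $x_0$ has probability density $h\in\BV_+$. Our estimates hold for every environment, so the law of $\bomega$ plays no role.

\subsection{The conditions}\label{sec:cond}
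Let $\Sigma$ be the finite set of all pairs formed by one of the maps and one of the gates, and let $\tau$ be the shift on $\Sigma^\bN$. For $\sigma\in\Sigma^\bN$ write $\sigma_k=(T_{\sigma_k},H_{\sigma_k})$, $k\ge1$, and set
\[
T^n_\sigma=T_{\sigma_n}\circ\cdots\circ T_{\sigma_1},\qquad
H^n_\sigma=\bigcap_{j=0}^{n-1}(T^j_\sigma)^{-1}H_{\sigma_{j+1}}.
\]
The transfer operators, called $\widehat\cL^n_\sigma$ in \cite{AL}, are
\[
\cL^n_\sigma f(x)=\sum_{y\in H^n_\sigma,\;T^n_\sigma y=x}\frac{f(y)}{|(T^n_\sigma)'(y)|}.
\]
They are positive, and $\cL^{m+n}_\sigma=\cL^n_{\tau^m\sigma}\cL^m_\sigma$. The first condition is
\begin{description}
\item[(C1)] There is $\delta>0$ such that $\cL^1_\sigma\Id\ge\delta$ for every $\sigma\in\Sigma^\bN$.
\end{description}
It implies $\cL^n_\sigma f\ge\delta^n\inf f$ for $f\ge0$. For bounded $f$ we can thus define
\[
\Lambda^k_\sigma(f)=\inf\frac{\cL^k_\sigma f}{\cL^k_\sigma\Id},\qquad
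\Lambda_\sigma(f)=\lim_{k\to\infty}\Lambda^k_\sigma(f),\qquad
\rho=\inf_\sigma\Lambda_{\tau\sigma}(\cL^1_\sigma\Id).
\]
The sequence $\Lambda^k_\sigma(f)$ is bounded by $\sup f$. It is non-decreasing in $k$, as one sees by applying $\cL^1_{\tau^k\sigma}$ to the inequality $\cL^k_\sigma f\ge\Lambda^k_\sigma(f)\cL^k_\sigma\Id$.

An \emph{$n$-cylinder} is an interval of positive length of the form
\[
H^n_\sigma\cap\bigcap_{j=0}^{n-1}(T^j_\sigma)^{-1}I_{j+1},\qquad I_k\text{ a branch of }T_{\sigma_k}.
\]
The $n$-cylinders form a finite partition $\cZ^n_\sigma$ of $H^n_\sigma$, which depends only on $\sigma_1,\dots,\sigma_n$. We list them from left to right and call cylinders \emph{contiguous} if they are consecutive in this list. A cylinder $Z$ is \emph{good} if $\Lambda_\sigma(\Id_Z)>0$, and \emph{bad} otherwise. The second condition is
\begin{description}
\item[(C2)] There are $K\ge0$ and $\xi\ge1$, with $\theta:=\xi\Theta<\min\{\rho,1\}$, such that for all $n$ and $\sigma$ every string of contiguous bad $n$-cylinders has at most $K\xi^n$ elements.\footnote{If (C1) and (C2) are assumed with pointwise infima, they also hold in our sense. Indeed, passing to essential infima can only increase $\Lambda_\sigma$, and one-point cylinders are bad.}
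\end{description}

In \cite{AL} there is a further hypothesis, (C3($n_2,n_3$)), where $n_2$ is a certain explicit integer and $n_3\ge n_2$. It asks that $\Lambda^{n_3}_\sigma(\Id_Z)$ be bounded away from zero, uniformly over all $\sigma$ and all good $n$-cylinders $Z$ with $n\le n_2$. We do not assume it.

\subsection{The results}

\begin{thm}\label{thm:main}
Assume {\rm(C1)} and {\rm(C2)}. There is $\nu\in(0,1)$, depending only on the maps and the gates, with the following property. For all probability densities $h,h'\in\BV_+$ there is $C>0$ such that, for every environment $\bomega$, every sequence of jumps $(w_k)\in\cW^\bN$ and all $n\ge m\ge0$,
\begin{equation}\label{eq:main}
\left|\bP^h_\bomega(w_n\mid w_0\dots w_{n-1})-\bP^{h'}_{\tau_{z_m}\bomega}(w_n\mid w_m\dots w_{n-1})\right|\le C\nu^{n-m},
\end{equation}
where $z_m=w_0+\dots+w_{m-1}$.
\end{thm}

The second term in \eqref{eq:main} is the probability that a walk started afresh in $\tau_{z_m}\bomega$, having made the jumps $w_m,\dots,w_{n-1}$, next makes the jump $w_n$. For $h'=h$, \eqref{eq:main} is the property {\bf(Exp)} asserted in \cite[Theorem 6.1]{AL}. For $m=0$ it is \cite[Theorem 6.3]{AL}, on the dependence on the initial density. The remaining assertion of \cite[Theorem 6.1]{AL} is part (a) of the next statement.

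\begin{cor}\label{cor:main}
Assume {\rm(C1)} and {\rm(C2)}, and let $C,\nu$ be given by Theorem \ref{thm:main} for $h'=h$. The following hold for all environments and all paths with jumps in $\cW$.
\begin{enumerate}[\rm(a)]
\item For $1\le m\le n$,
\[
\left|\bP^h_\bomega(z_{n+1}\mid z_{n-m+1},\dots,z_n)-\bP^h_\bomega(z_{n+1}\mid z_1,\dots,z_n)\right|\le2C\nu^{m-1}.
\]
\item Every finite path has positive probability. Moreover, there are $\gamma_0>0$ and $n_\star$, depending only on $h$, the maps and the gates, such that $\bP^h_\bomega(w_n\mid w_0\dots w_{n-1})\ge\gamma_0$ for $n\ge n_\star$.
\end{enumerate}
\end{cor}

\begin{rem}
Part (b) gives the properties {\bf(Pos)} and {\bf(Ell)} of \cite{AL}. The proof of the ergodic theorem \cite[Theorem 6.4]{AL} uses {\rm(C3)} only to obtain these two and {\bf(Exp)}, so {\rm(C3)} can be removed there as well.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
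\section{An example: $\beta$-maps}\label{sec:beta}

In \cite[Section 7]{AL}, condition (C3) is checked for $\beta$-maps by excluding parameters. This is no longer necessary.

\begin{prop}\label{prop:beta}
Let $T_\alpha(x)=\beta_\alpha x\bmod1$ and $\beta=\min_\alpha\beta_\alpha$. If every gate has length at least $4/\beta$, then {\rm(C1)} and {\rm(C2)} hold.
\end{prop}

\begin{proof}
A gate $H$ contains more than $\beta_\alpha|H|-2\ge2$ full branches of $T_\alpha$, and each of them contributes $1/\beta_\alpha$ to $\cL^1_\sigma\Id$. Hence $\inf\cL^1_\sigma\Id>|H|-2/\beta_\alpha\ge2/\beta$. As $\Sigma$ is finite, (C1) holds with some $\delta>2/\beta$, and $\rho\ge\delta$.

Call $Z\in\cZ^n_\sigma$ \emph{full} if $T^n_\sigma Z=[0,1]$ up to endpoints. A full cylinder is good, since $\Lambda^n_\sigma(\Id_Z)>0$. Let $u_n$ be the largest number of contiguous non-full $n$-cylinders, so that $u_0=0$. The $(n+1)$-cylinders inside $Z$ correspond to the pieces into which the branches of $T_{\sigma_{n+1}}$ cut the interval $T^n_\sigma Z\cap H_{\sigma_{n+1}}$. Only the first and the last can be non-full, and at least one is full if $Z$ is full. A string of contiguous non-full $(n+1)$-cylinders therefore takes at most two elements from each of at most $u_n$ non-full $n$-cylinders, and at most one more at each end. Thus $u_{n+1}\le2u_n+2$ and $u_n\le2^{n+1}$. This is (C2) with $K=\xi=2$ and $\theta=2/\beta$.
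\end{proof}

When the gates are the two halves of the interval, Theorem \ref{thm:main} thus applies to every finite family of slopes $\beta_\alpha\ge8$, with no exceptional set; compare \cite[Proposition 7.1]{AL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From the operators to the walk}\label{sec:walk}

From now on we assume (C1) and (C2). The following statement, proved in Section \ref{sec:memory}, says that the images of two densities become proportional at an exponential rate.

\begin{prop}\label{prop:memory}
There is $\nu\in(0,1)$ with the following property. For all $h,h'\in\BV_+$ there is $C>0$ such that, for all $\sigma\in\Sigma^\bN$ and $n\ge m\ge0$, some number $t\ge0$ satisfies
\begin{equation}\label{eq:memory}
(1-C\nu^{n-m})\,\cL^n_\sigma h\;\le\;t\,\cL^{n-m}_{\tau^m\sigma}h'\;\le\;\cL^n_\sigma h.
\end{equation}
\end{prop}

\begin{proof}[{\bf\emph{Proof of Theorem \ref{thm:main}}}]
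Given $\bomega$ and $(w_k)$, let $\sigma_{k+1}=(T_{\bomega_{z_{k+1}}},G_{\bomega_{z_k},w_k})$ for $k\ge0$. The first $n$ jumps of the walk are $w_0,\dots,w_{n-1}$ exactly when $x_0\in H^n_\sigma$, and in that case $x_n=T^n_\sigma x_0$. By a change of variables,
\begin{equation}\label{eq:path}
\bP^h_\bomega(w_0\dots w_{n-1})=\int\cL^n_\sigma h\ge\delta^n\inf h>0,
\end{equation}
and the conditional law $\mu$ of $x_n$ given these jumps has density proportional to $\cL^n_\sigma h$. The environment $\tau_{z_m}\bomega$ and the jumps $w_m,w_{m+1},\dots$ correspond in the same way to $\tau^m\sigma$. So, if $\mu'$ is the probability measure with density proportional to $\cL^{n-m}_{\tau^m\sigma}h'$, the two terms in \eqref{eq:main} are $\mu(H_{\sigma_{n+1}})$ and $\mu'(H_{\sigma_{n+1}})$.

For any measurable $E\subset[0,1]$, the two inequalities in \eqref{eq:memory} give
\begin{equation}\label{eq:minor}
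\mu(E)\ge\frac{t\int\cL^{n-m}_{\tau^m\sigma}h'}{\int\cL^n_\sigma h}\,\mu'(E)\ge(1-C\nu^{n-m})\,\mu'(E).
\end{equation}
Applying this to $H_{\sigma_{n+1}}$ and to its complement yields \eqref{eq:main}.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Corollary \ref{cor:main}}}]
(a) Put $k=n-m+1$. The first probability is an average of the second over all paths with the given positions $z_k,\dots,z_n$. By \eqref{eq:main}, every term of this average is within $C\nu^{m-1}$ of the same number $\bP^h_{\tau_{z_k}\bomega}(w_n\mid w_k\dots w_{n-1})$.

(b) Positivity is \eqref{eq:path}. Choose $n_\star$ with $C\nu^{n_\star}\le\frac12$ and use \eqref{eq:minor} with $h'=h$, $m=n-n_\star$ and $E=H_{\sigma_{n+1}}$. By \eqref{eq:path} we have $\mu'(E)\ge\delta^{n_\star+1}\inf h$, so we can take $\gamma_0=\frac12\delta^{n_\star+1}\inf h$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
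\section{Compactness and coupling}\label{sec:memory}

Fix $r\in(\theta,\rho)$ and set $b_n=\lfloor K\xi^n\rfloor+1\le(K+1)\xi^n$. The first lemma turns the hypotheses into statements about a finite time. After it, $\Lambda_\sigma$ does not appear again.

\begin{lem}\label{lem:compact}\leavevmode
\begin{enumerate}[\rm(a)]
\item There is $c>0$ such that $\cL^n_\sigma\Id\ge cr^n$ for all $n$ and $\sigma$.
\item For each $n\ge1$ there are a multiple $N\ge n$ of $n$ and $\epsilon>0$ such that, for all $\sigma$, every string of $b_n$ contiguous $n$-cylinders contains a cylinder $Z$ with $\cL^N_\sigma\Id_Z\ge\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi_1\le\phi_2\le\cdots$ be functions on $\Sigma^\bN$, each depending on finitely many coordinates, and suppose that $\lim_k\phi_k(\sigma)>s$ for every $\sigma$. The sets $\{\phi_k>s\}$ form an increasing open cover of the compact space $\Sigma^\bN$. Hence $\min\phi_k>s$ for all large $k$. We use this twice.

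(a) Take $\phi_k(\sigma)=\Lambda^k_{\tau\sigma}(\cL^1_\sigma\Id)$ and $s=r<\rho$. For all large $k$ and all $\sigma$ we get $\cL^{k+1}_\sigma\Id\ge r\cL^k_{\tau\sigma}\Id$. So the sequence $r^{-k}\min_\sigma\inf\cL^k_\sigma\Id$ is eventually non-decreasing. Its terms are positive by (C1), and we let $c$ be the smallest one.

(b) Take $s=0$ and
\[
\phi_k(\sigma)=\min_{\cS}\max_{Z\in\cS}\Lambda^k_\sigma(\Id_Z),
\]
where $\cS$ ranges over the strings of $b_n$ contiguous elements of $\cZ^n_\sigma$. If there is no such string, put $\phi_k(\sigma)=1$. By (C2) each of these finitely many strings contains a good cylinder, so $\lim_k\phi_k(\sigma)>0$. Choose a multiple $N$ of $n$ with $\min\phi_N>0$, and let $\epsilon=\delta^N\min\phi_N$.
\end{proof}

\begin{rem}
For a given cylinder, being good is an open condition on $\sigma$, but it may hold for some continuations of $\sigma_1,\dots,\sigma_n$ and fail for others. Compactness then gives no uniform bound, and {\rm(C3)} postulates one. A long string, on the other hand, contains a good cylinder for \emph{every} continuation, and this is all that the next estimate requires.
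\end{rem}

\begin{lem}\label{lem:ly}
There is $C_\star>0$ with the following property. For each $n\ge1$, with $N$ as in Lemma \ref{lem:compact}{\rm(b)}, there is $C_n>0$ such that for all $\sigma$ and all $f\in\BV$, $f\ge0$,
\[
\bigvee\cL^n_\sigma f\le C_\star\theta^n\bigvee f+C_n\inf\cL^N_\sigma f.
\]
\end{lem}

\begin{proof}
Let $Z\in\cZ^n_\sigma$ and $g=1/|(T^n_\sigma)'|\le\Theta^n$. Since $|T^j_\sigma Z|\le\Theta^{n-j}$, the chain rule gives $\bigvee_Z\log g\le D:=(1-\Theta)^{-1}\max_\alpha\sup|T_\alpha''/T_\alpha'|$. Hence $\bigvee_Zg\le D\Theta^n$. The function $\cL^n_\sigma(f\Id_Z)$ equals $(fg)\circ(T^n_\sigma|_Z)^{-1}$ on the interval $T^n_\sigma Z$ and vanishes elsewhere, so its variation is at most $\bigvee_Z(fg)+2\sup_Z(fg)$. Summing over $Z$,
\begin{equation}\label{eq:var}
\bigvee\cL^n_\sigma f\le\Theta^n\Big[\bigvee f+(D+2)\sum_{Z\in\cZ^n_\sigma}\sup_Zf\Big].
\end{equation}

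Cut the list $\cZ^n_\sigma$ into successive strings of $b_n$ cylinders, leaving a remainder of fewer than $b_n$. Let $J_i$ be the convex hull of the $i$-th string, and let $Z_i$ be a cylinder of that string with $\cL^N_\sigma\Id_{Z_i}\ge\epsilon$. On the $i$-th string $f\le\bigvee_{J_i}f+\inf_{Z_i}f$, and on the remainder $f\le\bigvee f+\inf f$. As the $J_i$ are disjoint,
\begin{equation}\label{eq:sum}
\sum_{Z\in\cZ^n_\sigma}\sup_Zf\le b_n\Big[2\bigvee f+\inf f+\sum_i\inf_{Z_i}f\Big].
\end{equation}
Finally, $\cL^N_\sigma f\ge\delta^N\inf f$, and $f\ge\sum_i(\inf_{Z_i}f)\Id_{Z_i}$ gives $\cL^N_\sigma f\ge\epsilon\sum_i\inf_{Z_i}f$. Inserting these bounds in \eqref{eq:sum}, and \eqref{eq:sum} in \eqref{eq:var}, proves the lemma with $C_\star=1+2(D+2)(K+1)$ and $C_n=(D+2)b_n(\delta^{-N}+\epsilon^{-1})$.
\end{proof}

In particular, the operators $\cL^n_\sigma$ map $\BV_+$ into itself. Since $\theta<r$, we can fix $n_0\ge1$ with $C_\star\theta^{n_0}\le\frac14cr^{n_0}$. Let $N$ be the multiple of $n_0$ given by Lemma \ref{lem:compact}(b), and let $a=2C_{n_0}/(cr^{n_0})$. We measure the regularity of $f\in\BV_+$ by
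\[
R_\sigma(f)=\frac{\bigvee f}{\inf\cL^N_\sigma f}.
\]

\begin{lem}\label{lem:regular}\leavevmode
\begin{enumerate}[\rm(a)]
\item There is $B\ge1$ such that, for all $\sigma$ and all $f\in\BV_+$ with $R_\sigma(f)\le2a$,
\[
R_{\tau^N\sigma}(\cL^N_\sigma f)\le a\qquad\text{and}\qquad\sup\cL^N_\sigma f\le B\inf\cL^N_\sigma f.
\]
\item For each $h\in\BV_+$ there is $m_0$ such that $R_{\tau^m\sigma}(\cL^m_\sigma h)\le a$ for all $m\ge m_0$ and all $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $f\in\BV_+$, Lemma \ref{lem:compact}(a) gives
\[
\cL^N_{\tau^{n_0}\sigma}\cL^{n_0}_\sigma f=\cL^{n_0}_{\tau^N\sigma}\cL^N_\sigma f\ge cr^{n_0}\inf\cL^N_\sigma f.
\]
Together with Lemma \ref{lem:ly}, this yields
\begin{equation}\label{eq:drift}
R_{\tau^{n_0}\sigma}(\cL^{n_0}_\sigma f)\le\tfrac14R_\sigma(f)+\tfrac12a.
\end{equation}
The increasing map $R\mapsto\frac14R+\frac12a$ sends $[0,2a]$ into $[0,a]$, and its iterates converge to $\frac23a$. As $N$ is a multiple of $n_0$, the first fact gives the first claim in (a). The second fact gives (b): write $m=i+jn_0$ with $0\le i<n_0$, note that $R_{\tau^i\sigma}(\cL^i_\sigma h)$ takes only finitely many values as $i$ and $\sigma$ vary, and apply \eqref{eq:drift} $j$ times.

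Lastly, if $R_\sigma(f)\le2a$, then
\[
\sup f\le\inf f+\bigvee f\le(\delta^{-N}+2a)\inf\cL^N_\sigma f.
\]
So the second claim in (a) holds with $B=(\delta^{-N}+2a)\max_\sigma\sup\cL^N_\sigma\Id$.
\end{proof}

The gap between $a$ and $2a$ leaves room to subtract, every $N$ steps, a fixed fraction of one function from another. Let $q=1-(3B^2)^{-1}$.

\begin{lem}\label{lem:coupling}
Let $f,u\in\BV_+$ satisfy $R_\sigma(f)\le2a$ and $R_\sigma(u)\le2a$. For each $k\ge0$ there is $t_k\ge0$ such that $v_k=\cL^{kN}_\sigma f-t_k\cL^{kN}_\sigma u$ satisfies
\[
v_k\in\BV_+,\qquad v_k\le q^k\cL^{kN}_\sigma f,\qquad R_{\tau^{kN}\sigma}(v_k)\le2a.
\]
\end{lem}

\begin{proof}
Take $t_0=0$ and suppose that $t_k$ has been found. Put
\[
F=\cL^N_{\tau^{kN}\sigma}v_k,\qquad U=\cL^{(k+1)N}_\sigma u,\qquad\ell(\,\cdot\,)=\inf\cL^N_{\tau^{(k+1)N}\sigma}(\,\cdot\,).
\]
The functional $\ell$ is monotone and positively homogeneous. Apply Lemma \ref{lem:regular}(a) once to $v_k$ and $k+1$ times to $u$. This gives $\bigvee F\le a\ell(F)$ and $\sup F\le B\inf F$, and the same two bounds for $U$. Hence $s=\inf F/(3\sup U)$ satisfies
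\[
\frac{F}{3B^2}\le sU\le\frac F3.
\]
Let $t_{k+1}=t_k+s$, so that $v_{k+1}=F-sU$. Then
\[
\tfrac23F\le v_{k+1}\le qF\le q^{k+1}\cL^{(k+1)N}_\sigma f
\]
and
\[
\bigvee v_{k+1}\le a\ell(F)+a\ell(sU)\le\tfrac43a\ell(F)\le2a\ell(v_{k+1}).\qedhere
\]
\end{proof}

\begin{proof}[{\bf\emph{Proof of Proposition \ref{prop:memory}}}]
Let $\nu=q^{1/N}$, which does not depend on $h$ and $h'$. Choose $m_0$ as in Lemma \ref{lem:regular}(b) for both $h$ and $h'$, and set $C=\nu^{-m_0-N}$. If $n-m<m_0$, then $C\nu^{n-m}\ge1$ and $t=0$ works.

Otherwise, Lemma \ref{lem:coupling} applies to the sequence $\tau^{m+m_0}\sigma$ and the functions
\[
f=\cL^{m+m_0}_\sigma h,\qquad u=\cL^{m_0}_{\tau^m\sigma}h'.
\]
Take $k=\lfloor(n-m-m_0)/N\rfloor$ and $t=t_k$. The bounds on $v_k$ are preserved by the positive operators that lead from time $m+m_0+kN$ to time $n$. Hence
\[
0\le\cL^n_\sigma h-t\,\cL^{n-m}_{\tau^m\sigma}h'\le q^k\,\cL^n_\sigma h.
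\]
Since $q^k\le\nu^{n-m-m_0-N}=C\nu^{n-m}$, this is \eqref{eq:memory}.
\end{proof}

\end{document}
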